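\documentclass{article}
\usepackage{amssymb}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Aut}{\mathrm{Aut}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Parity Argument for Medial Layer Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Monson, Pisanski, Schulte and Weiss proved that if a finite regular (or chiral)
$4$-polytope of type $\{3,q,3\}$ has a vertex-transitive medial layer graph, then
the polytope is self-dual and the graph is $3$-transitive (or $2$-transitive).
We give one short, self-contained proof for both cases. The sign of a permutation
of six objects replaces Tutte's bound and the classification of vertex stabilizers
in symmetric trivalent graphs.
\end{abstract}

\section{Introduction}

The two middle layers of a $4$-polytope of type $\{3,q,3\}$ form a trivalent graph,
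and a duality of the polytope exchanges these layers. The main result of Monson,
Pisanski, Schulte and Weiss \cite[Thms.~2 and 3]{mpsw} includes a converse: if the
polytope is finite and regular or chiral, then the graph can be vertex-transitive
only when a duality exists. Their constructions of semisymmetric graphs rest on
this fact. Our purpose is to prove their result directly from the definitions.
The only group-theoretic theorem required is that a non-trivial finite $2$-group
has a non-trivial centre.

We first fix our terminology for graphs, following \cite{biggs}. Throughout,
\emph{$\CG$ is finite, simple, connected and trivalent}. Automorphisms act on the
right, and $\epsilon$ is the identity. A \emph{$t$-arc} is a walk
$[v_0,\ldots,v_t]$ with $v_{i-1}\neq v_{i+1}$ for $0<i<t$; to \emph{fix} an arc is
to fix each of its vertices. Suppose that $\Aut(\CG)$ is transitive on $1$-arcs.
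Since the number of $t$-arcs grows without bound, there is a largest $t$ for which
$\Aut(\CG)$ is transitive on $t$-arcs, and $\CG$ is then called
\emph{$t$-transitive}. In such a graph,
\begin{equation}\label{order}
\mbox{the stabilizer of an $r$-arc has order $2^{t-r}$, for $1\leq r\leq t$.}
\end{equation}
This goes back to Tutte \cite{tutte}, and we recall the reason. Let $\gamma$ fix a
$t$-arc. It cannot interchange the two extensions at either end, or else
$\Aut(\CG)$ would be transitive on $(t+1)$-arcs. A $t$-arc fixed by $\gamma$
therefore remains fixed as we slide it forwards or backwards, along any route.
Hence a vertex lying on a fixed $t$-arc is the first vertex of some fixed $t$-arc,
and its three neighbours also lie on fixed $t$-arcs. By connectedness,
$\gamma=\epsilon$. Thus the stabilizer of an $r$-arc is sharply transitive on the
$2^{t-r}$ $t$-arcs which begin with it.

\medskip

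For polytopes our references are \cite{arp} and \cite{schwei}. An
\emph{(abstract) $4$-polytope} $\CP$ is a poset of \emph{faces}, of ranks
$-1,0,\ldots,4$, with a least face $F_{-1}$ and a greatest face $F_4$, subject to
three conditions. First, each \emph{flag} (maximal chain) has one face of each
rank. Second, for each flag $\Phi$ and $0\leq j\leq 3$, exactly one flag $\Phi^j$
differs from $\Phi$ in the $j$-face alone; it is \emph{$j$-adjacent} to $\Phi$.
Third, $\CP$ is \emph{strongly flag-connected}: any two flags are joined by a
sequence of successively adjacent flags, all containing the faces common to the
two. We write $\Phi^{ij}$ for $(\Phi^i)^j$, and $G/F$ for the \emph{section}
$\{H \mid F\leq H\leq G\}$. The polytope has \emph{type $\{3,q,3\}$} if, for every
flag $\{F_{-1},F_0,\ldots,F_4\}$, the sections $F_2/F_{-1}$ and $F_4/F_1$ are
triangles and $F_3/F_0$ is a $q$-gon.

An \emph{automorphism} of $\CP$ is a permutation of the faces which preserves the
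order, and a \emph{duality} is one which reverses it; $\CP$ is \emph{self-dual} if
it has a duality. Automorphisms respect $j$-adjacency, so only $\epsilon$ fixes a
flag. The polytope is \emph{regular} if $\Aut(\CP)$ has one orbit on flags, and
\emph{chiral} if it has two, with adjacent flags never in the same orbit. In either
case, $\Phi$ and $\Phi^{ij}$ lie in one orbit, and every flag lies in the orbit of
$\Phi$ or of $\Phi^j$.

\begin{definition}[\cite{mowe}]
The \emph{medial layer graph} of a $4$-polytope $\CP$ is the bipartite graph of
incidences between its $1$-faces and its $2$-faces. An arc in this graph has
\emph{type $j$} if it starts at a $j$-face.
\end{definition}

\noindent\textbf{Remarks}. This graph is connected, because adjacent flags share a
$1$-face or a $2$-face. It is trivalent when $\CP$ has type $\{3,q,3\}$.

\medskip

Monson and Weiss \cite[Thms.~2 and 5]{mowe} showed that, for a finite
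\emph{self-dual} regular or chiral polytope of this type, the medial layer graph is
$3$- or $2$-transitive, respectively. In \cite{mpsw} the graph is only assumed to be
vertex-transitive, and self-duality becomes a conclusion. The proofs there start
from Tutte's theorem that $t\leq 5$ and go through the possible values of $t$, once
for regular and once for chiral polytopes. They draw on the structure of the vertex
stabilizers, on the group presentations in \cite{conlor}, and on several theorems
and constructions from \cite{mowe}.

None of these results is used below. In Section~\ref{even} we show that when
$t\geq 4$, an automorphism fixing a $1$-arc induces an even permutation on six
nearby $2$-arcs. In Section~\ref{medial} we find that a half-turn of $\CP$ induces
an odd one. Hence $t\leq 3$, and this is enough to read off the flags of $\CP$, and
their adjacencies, from the graph.

\section{Even permutations in symmetric graphs}\label{even}

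Six $2$-arcs start at each vertex $v$ of $\CG$. We call an automorphism fixing $v$
\emph{even at $v$} or \emph{odd at $v$}, according to the parity of the permutation
which it induces on them.

\begin{theorem}\label{parity}
Suppose that $\CG$ is $t$-transitive with $t\geq 4$. Then every automorphism which
fixes a $1$-arc $[v,w]$ is even at $v$.
\end{theorem}

\textbf{Proof}.
Put $n:=t-1\geq 3$. We use the classical generators for the stabilizer of a $1$-arc
(see \cite[ch.~18]{biggs}). Take a $(t+1)$-arc $[v_0,\ldots,v_{t+1}]$ and an
automorphism $\tau$ mapping $[v_0,\ldots,v_t]$ to $[v_1,\ldots,v_{t+1}]$. Set
$v_i:=v_0\tau^i$ for all integers $i$, and let $w_i$ be the neighbour of $v_i$ other
than $v_{i\pm1}$. By (\ref{order}), there is a unique automorphism
$\beta_i\neq\epsilon$ fixing $[v_i,\ldots,v_{i+n}]$. It is an involution, and since
it fixes no $t$-arc, it interchanges $v_{i-1}$ and $w_i$. By uniqueness,
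$\tau^{-1}\beta_i\tau=\beta_{i+1}$, so whether $\beta_i$ and $\beta_j$ commute
depends only on $|i-j|$.

For $0\leq k\leq n$, the stabilizer $B_k$ of $[v_k,\ldots,v_{n+1}]$ has order $2^k$.
For $k\geq1$ we have $\beta_k\in B_k\setminus B_{k-1}$, whence
$B_k=B_{k-1}\cup B_{k-1}\beta_k$. Thus each element of $B_k$ is a product of some of
$\beta_1,\ldots,\beta_k$, with strictly increasing subscripts.

We claim that
\begin{equation}\label{commute}
\beta_i\beta_j=\beta_j\beta_i \quad\mbox{whenever } |i-j|\leq n/2 .
\end{equation}
If not, let $d\leq n/2$ be the least value of $|i-j|$ for which this fails. The
$2$-group $B_{2d}$ has a central element $\zeta\neq\epsilon$. Write
$\zeta=\beta_a\cdots\beta_b$ with increasing subscripts, where
$1\leq a\leq b\leq 2d$. If $a\leq d$, then $\beta_{a+d}\in B_{2d}$ commutes with
every factor except the first. If $a>d$, then $\beta_{b-d}\in B_{2d}$ commutes with
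every factor except the last. Either way $\zeta$ is not central, and this proves
(\ref{commute}).

Next we show that $\beta_0$ is even at $v_j$ for $0\leq j\leq n$. Some automorphism
reverses $[v_0,\ldots,v_n]$, and it commutes with $\beta_0$, again by uniqueness.
We may therefore suppose that $j\leq n/2$. As $n\geq3$, this gives $j+2\leq n$. So
$\beta_0$ fixes $[v_j,v_{j+1},v_{j+2}]$, and hence both $2$-arcs which leave $v_j$
through $v_{j+1}$. The other four $2$-arcs form two pairs, one through $v_{j-1}$ and
one through $w_j$. If $j=0$, the involution $\beta_0$ interchanges the pairs, and so
acts as two transpositions. If $j\geq1$, it preserves each pair, and by
(\ref{commute}) it commutes with $\beta_j$, which interchanges the pairs. It
therefore acts as a transposition on both pairs or on neither. In each case
$\beta_0$ is even at $v_j$.

Conjugating by powers of $\tau$, we see that $\beta_1,\ldots,\beta_n$ are all even at
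$v_n$. They generate $B_n$, the stabilizer of $[v_n,v_{n+1}]$, and the theorem
follows by transitivity on $1$-arcs.
\hfill$\Box$

\section{Polytopes from their medial layer graphs}\label{medial}

We can now prove Theorems 2 and 3 of \cite{mpsw} together.

\begin{theorem}\label{main}
Let $\CP$ be a finite regular or chiral $4$-polytope of type $\{3,q,3\}$ whose medial
layer graph $\CG$ is vertex-transitive. Then every automorphism of $\CG$ is induced
by an automorphism or a duality of $\CP$, and $\CP$ is self-dual. The graph $\CG$ is
$3$-transitive if $\CP$ is regular, and $2$-transitive if $\CP$ is chiral.
\end{theorem}

\textbf{Proof}.
\emph{Flags as $3$-arcs.} Let $\Phi=\{F_{-1},F_0,\ldots,F_4\}$ be any flag. Let $E$
be the $1$-face opposite $F_0$ in the triangle $F_2/F_{-1}$, and $T$ the $2$-face
opposite $F_3$ in the triangle $F_4/F_1$. Put
$$[\Phi]:=[E,F_2,F_1,T].$$
This is a $3$-arc of type $1$. Every such arc comes from exactly one flag, since we
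recover $F_0$ and $F_3$ by taking opposites again. The correspondence respects the
action of $\Aut(\CP)$. If $E'$ and $T'$ are the third neighbours of $F_2$ and $F_1$
in $\CG$, respectively, then
\begin{equation}\label{ends}
[\Phi^0]=[E',F_2,F_1,T],\qquad [\Phi^3]=[E,F_2,F_1,T'].
\end{equation}
Every flag is in the orbit of $\Phi$ or $\Phi^3$, and the arcs of these two flags
begin with the same $2$-arc. Hence $\Aut(\CP)$ is transitive on $2$-arcs of type $1$.
As $\CG$ is vertex-transitive, it is $t$-transitive for some $t\geq2$.

\smallskip
\emph{The half-turn.} Let $\eta\in\Aut(\CP)$ map $\Phi$ to $\Phi^{03}$. By
(\ref{ends}), $\eta$ fixes $F_1$ and $F_2$, interchanges $E$ and $E'$, and
interchanges $T$ and $T'$. Thus $\eta^2$ fixes $\Phi$, so $\eta$ is an involution.
It fixes none of the six $2$-arcs starting at $F_1$, and so acts on them as three
transpositions. Since $\eta$ is odd at $F_1$, Theorem~\ref{parity} gives $t\leq3$.

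\smallskip
\emph{The rotations.} Let $\sigma\in\Aut(\CP)$ map $\Phi^0$ to
$(\Phi^0)^{01}=\Phi^1$. It fixes $F_2$ and $F_3$ and rotates the triangle
$F_2/F_{-1}$, so it has order $3$. As $\Phi^1$ contains $F_0$ and $F_2$, the arc
$[\Phi^1]$ begins with $E$, and hence $E'\sigma=E$.

Suppose that $\sigma'\in\Aut(\CG)$ also has order $3$, fixes $F_2$ and maps $E'$ to
$E$. Then $\sigma$ and $\sigma'$ induce the same $3$-cycle on the neighbours of
$F_2$, so $\sigma'=\sigma\kappa$, with $\kappa$ in the group $K$ fixing $F_2$ and each
of its neighbours. This group is the stabilizer of the $2$-arc $[E,F_2,F_1]$, so
$|K|=2^{t-2}\leq2$. Since $\sigma$ normalizes $K$, it commutes with $\kappa$, and
$\epsilon=(\sigma\kappa)^3=\kappa$. Thus $\sigma'=\sigma$. We have proved the first
of the following rules, and the second follows by exchanging the ranks $j$ and $3-j$
throughout.
\begin{quote}
$[\Phi^1]$ is the image of $[\Phi^0]$ under the unique element of order $3$ in
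$\Aut(\CG)$ which fixes $F_2$ and maps $E'$ to $E$.

$[\Phi^2]$ is the image of $[\Phi^3]$ under the unique element of order $3$ in
$\Aut(\CG)$ which fixes $F_1$ and maps $T'$ to $T$.
\end{quote}
With (\ref{ends}), these rules obtain each $[\Phi^j]$ from $[\Phi]$ \emph{by
reference to the graph alone}. Moreover, the rule for $3-j$ is the rule for $j$
applied at the other end of the arc.

\smallskip
\emph{Conclusion.} Let $\gamma\in\Aut(\CG)$. Since $\CG$ is connected and bipartite,
$\gamma$ preserves the two layers or exchanges them. Accordingly, let $\Phi^*$ be the
flag whose arc is $[\Phi]\gamma$, or the reverse of $[\Phi]\gamma$. By the rules just
found, the permutation $\Phi\mapsto\Phi^*$ carries $j$-adjacency to $j$-adjacency in
the first case, and to $(3-j)$-adjacency in the second. By strong flag-connectedness,
two flags have the same $j$-face just when they are joined by a sequence of
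adjacencies of ranks other than $j$. Also, two faces are incident just when some flag
contains both. Hence $\Phi\mapsto\Phi^*$ is induced by an automorphism of $\CP$ in the
first case, and by a duality in the second. The middle terms of $[\Phi]$ show that
this map agrees with $\gamma$ on $\CG$.

By vertex-transitivity some $\gamma$ exchanges the layers, so $\CP$ is self-dual.
Finally, $t=3$ just when the automorphisms of $\CG$ which preserve the layers are
transitive on $3$-arcs of type $1$. This now means that $\Aut(\CP)$ is transitive on
flags. Thus $t=3$ if $\CP$ is regular, and $t=2$ if $\CP$ is chiral.
\hfill$\Box$

\medskip
\noindent\textbf{Remarks}.
Transitivity on $2$-arcs of type $1$ did not depend on vertex-transitivity, so the
medial layer graph of any finite regular or chiral polytope of type $\{3,q,3\}$ is
edge-transitive. It is therefore \emph{semisymmetric} (edge-transitive but not
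vertex-transitive) exactly when the polytope is not self-dual. In that case the graph
may have automorphisms which do not come from the polytope, as happens for the Gray
graph \cite[\S\,3.4]{mpsw}.

\medskip
\noindent\textbf{Some history and sources}.
The elements $\beta_i$, the least distance at which they fail to commute, and the
device of examining the extreme factors of a product all come from the proof of
Tutte's bound in the form due to Sims \cite{sims}; see \cite[ch.~18]{biggs}.
Statement (\ref{commute}) is a weak form of one step in that proof. Parity allows us
to stop there, without bounding $t$ or determining any of the groups $B_k$.

Theorem~\ref{parity} can also be checked from the known stabilizers for $t=4$ and
$t=5$ \cite{djomil,conlor}. The consequence that we use, that the fixed subgraph of
an involution then has no component consisting of a single edge, is contained in
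work of Kutnar and Maru\v{s}i\v{c} \cite[Props.~3.4 and 3.5]{kutmar}. They treat the
two values separately, relying on Tutte's bound and, for $t=5$, on the structure of
the stabilizer. A related consequence of the classification is that a $4$- or
$5$-transitive graph has no group of automorphisms sharply transitive on $2$-arcs or
on $3$-arcs (see \cite{djomil} and \cite[\S\,2.2]{constein}); this applies to $\CG$
once a duality is known to exist. The idea of recovering a polytope from its medial
layer graph is due to Monson and Weiss \cite{mowe}, who construct the faces from
subgroups of $\Aut(\CG)$. We have used instead the standard fact that a polytope is
determined by its flags and their adjacencies.

\end{document}
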